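\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\sJ}{\mathscr J}
\newcommand{\sO}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{q}[thm]{Question}
\newtheorem{obs}[thm]{Observation}
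\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\newtheorem{notation}[thm]{Notation}
\newtheorem{awlog}[thm]{Additional Assumption}
\numberwithin{equation}{thm}

\title{Jet differentials and log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the logarithmic extension problem for jet differentials on
$\bQ$-Gorenstein varieties. Every Green--Griffiths jet differential on the
smooth locus of such a variety extends to a resolution with logarithmic poles
if and only if the variety is log canonical. This gives a test for log
canonicity that involves only holomorphic arcs: along any arc, a jet
differential of weight $m$ must have a pole of order at most $m$. The results
hold for pairs, in every dimension. The proofs use the minimal model program,
positivity of orbifold cotangent bundles, and an asymptotic count of jet
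differentials.

As applications, we construct pull-back maps for reflexive jet differentials and
prove the fundamental vanishing theorem for entire curves in the smooth locus of
a log canonical variety. The latter fails for general Gorenstein varieties.
\end{abstract}

\maketitle
\tableofcontents

\part{INTRODUCTION}

\section{Introduction}

A jet differential on a complex manifold is a polynomial expression in the
derivatives $\gamma',\dots,\gamma^{(k)}$ of a holomorphic curve $\gamma$. It has
weight $m$ if it is homogeneous of degree $m$ when $\gamma^{(s)}$ is given degree
$s$. Since the work of Green and Griffiths \cite{GG80}, jet differentials have
been a principal tool in the study of entire curves. The varieties produced by
the minimal model program are singular, however. On a singular variety $X$ one
can consider jet differentials either on the smooth locus or on a resolution. The
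former are easier to construct, while the basic theorems of the subject apply to
the latter.

\subsubsection*{A model case}

For pluricanonical forms the comparison is well understood. Let $X$ be normal and
$\bQ$-Gorenstein, and let $\pi:\wt X\to X$ be a log resolution with reduced
exceptional divisor $E$. By the definition of discrepancies, $X$ is log canonical
precisely if all local sections of $rK_X$ pull back to sections of
$r(K_{\wt X}+E)$. The definition says nothing about objects that are evaluated on
curves rather than on top-dimensional germs.

\begin{q}\label{q:1}
For which $\bQ$-Gorenstein varieties $X$ does every jet differential on the
smooth locus of an open set $U\subseteq X$ extend to $\pi^{-1}(U)$, with
logarithmic poles along $E$?
\end{q}

There is a version of this question that does not mention a resolution. If $g$ is
a non-zero holomorphic function on a disc, then the $s$-th derivative of $\log g$
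has poles of order at most $s$, whatever the vanishing order of $g$. A logarithmic
jet differential of weight $m$ therefore has poles of order at most $m$ along any
arc.

\begin{q}\label{q:2}
Let $\sigma$ be a jet differential of weight $m$ on the smooth locus, and let
$\gamma$ be an arc that meets the singular locus only at time zero. For which $X$
does $\sigma(\gamma)$ always have a pole of order at most $m$?
\end{q}

\subsection{Main results}

Both questions have the same answer: exactly for the log canonical varieties. We
write $\sJ^{k,m}$ for the bundle of jet differentials of order $k$ and weight
$m$, and $\sJ^{[k,m]}$ for its reflexive counterpart on a singular space. The
definitions are given in Section~\ref{sec:notation}.

\begin{thm}[Extension theorem for jet differentials]\label{thm:ext}
Let $(X,D)$ be a log canonical pair, let $\pi:\wt X\to X$ be a log resolution,
and let $\wt D$ be the reduced divisor with support
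$\Exc(\pi)\cup\pi^{-1}(\supp\rd D)$. Then the sheaves
$\pi_*\sJ^{k,m}_{\wt X}(\log\wt D)$ are reflexive for all $k$ and $m$.
\end{thm}

\begin{rem}
The case $k=1$ concerns the symmetric differentials
$\Sym^m\Omega^1_{\wt X}(\log\wt D)$. The theorem also applies to Demailly's
invariant jet differentials \cite{Dem97,DL01}, because invariance under
reparametrisation can be checked on a dense open set.
\end{rem}

For reduced boundaries, the hypothesis of Theorem~\ref{thm:ext} is also
necessary.

\begin{thm}[Characterisation of log canonical pairs]\label{thm:char}
Let $(X,D)$ be a reduced pair such that $K_X+D$ is $\bQ$-Cartier, and let $\pi$
and $\wt D$ be as above. The following are equivalent.
\begin{enumerate}
\item The pair $(X,D)$ is log canonical.
\item The sheaves $\pi_*\sJ^{k,m}_{\wt X}(\log\wt D)$ are reflexive for all $k$
and $m$.
\item For all $k$ and $m$, all open sets $U\subseteq X$, all
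$\sigma\in H^0\bigl(U,\sJ^{[k,m]}_X(\log D)\bigr)$, and all holomorphic arcs
$\gamma:(\bC,0)\to U$ that are not contained in $X_{\rm sing}\cup D$, we have
$$
\ord_0\sigma(\gamma)\geq -m.
$$
\end{enumerate}
If $(X,D)$ is not log canonical, then (2) and (3) fail for every $k\gg0$, once
$m$ is sufficiently large and divisible.
\end{thm}

\begin{rem}
The examples of Section~\ref{sec:examples} show that logarithmic poles cannot be
avoided, and that no fixed order $k$ suffices in Theorem~\ref{thm:char}.
\end{rem}

\subsection{Previous results}

The extension problem has mostly been studied for differential forms. Greb,
Kebekus, Kov\'acs and Peternell proved that $p$-forms extend with logarithmic
poles on log canonical pairs \cite{GKKP11}. Kebekus and Schnell treated rational
singularities and gave a general criterion in terms of forms of top degree
\cite{KS21}. Kebekus, Rousseau and Touzet recently proved an extension theorem
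for adapted $1$-forms on dlt $\mathcal C$-pairs \cite[Thm.~1.6]{KRT26}. The
proofs in \cite{GKKP11,KS21} rest on Hodge theory, which is not available for jet
differentials.

For symmetric differentials, extension without poles is known to fail on
canonical spaces \cite[Ex.~3.1.3]{GKK10}. Extension with logarithmic poles was
studied by Miyaoka for quotient surface singularities \cite{Miy84}, and by Wahl
and Langer for log canonical surfaces \cite{Wah94,Lan01}. We are not aware of a
published result that covers jet differentials on general log canonical spaces.

Ein, Musta\c t\u a and Yasuda characterise log canonical singularities by the
dimensions of certain subsets of jet schemes \cite{EMY03}.
Theorem~\ref{thm:char} is of a different kind, as it concerns the functions on
the jet schemes of the smooth locus.

We use several ideas from the literature. Removing poles one divisor at a time
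along a minimal model program, by comparing a residue with the negativity of the
contracted divisor, is an idea from \cite{GKKP11}. We also use the description of
dlt pairs in codimension two given there. The vanishing that we need comes from
the positivity theorem of Campana and P\u aun \cite{CP19}. The converse direction
rests on Demailly's discovery that jet differentials of high order are
asymptotically governed by the canonical bundle \cite{Dem11}. Our proof of the
required estimate filters the cotangent bundle by line bundles, as in Cadorel's
algebraic approach to Demailly's theorem \cite{Cad19}.

\subsection{Applications}

Reflexive jet differentials on a log canonical pair can be pulled back along
morphisms, by Theorem~\ref{thm:pullback}. Those that vanish on an ample divisor
give differential equations for entire curves in the smooth locus, by
Theorem~\ref{thm:entire}. Example~\ref{ex:entire} shows that the second statement
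is false for a normal quintic surface.

\subsection{Outline of the paper}

Sections~\ref{sec:notation} and~\ref{sec:examples} contain notation and examples,
and Part~\ref{part:app} contains the applications. In Part~\ref{part:dlt} we
attach a tensor to each pole of a jet differential on a dlt pair, and we show
that the existence of such a tensor imposes a numerical condition.
Part~\ref{part:asy} gives the asymptotic count. The main theorems are proven in
Part~\ref{part:proof}, without using Part~\ref{part:app}.

\section{Notation and standard facts}\label{sec:notation}

\subsection{Pairs}

We work over $\bC$ and follow \cite{KM98}. A \emph{pair} $(X,D)$ is a normal
quasi-projective variety together with a $\bQ$-divisor whose coefficients lie in
$[0,1]$. It is \emph{reduced} if $D=\rd D$. We write $(X,D)_{\rm reg}$ for the
largest open set where the pair is snc, and $(X,D)_{\rm sing}$ for its
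complement. A \emph{strong log resolution} is a log resolution obtained by
successively blowing up centres that lie over $(X,D)_{\rm sing}$. Throughout,
$n=\dim X$.

\begin{fact}[Adjunction, {\cite[Cor.~5.52]{KM98}, \cite[Sect.~4.1]{Kol13}}]
\label{fact:adj}
Let $(X,D)$ be a $\bQ$-factorial dlt pair and $S$ a component of $\rd D$. Then
$S$ is normal. The Poincar\'e residue defines effective $\bQ$-divisors
$\Delta_0\leq\Delta$ on $S$, the differents, with
$$
(K_X+\rd D)|_S\sim_\bQ K_S+\Delta_0,\qquad (K_X+D)|_S\sim_\bQ K_S+\Delta.
$$
The pair $(S,\Delta)$ is log canonical.
\end{fact}

\begin{fact}[Dlt pairs in codimension two, {\cite[Sect.~9]{GKKP11}}]
\label{fact:codim2}
Let $(X,D)$ be dlt. Every point of $\supp\rd D$ outside a closed set of
codimension at least three in $X$ has a Zariski-open neighbourhood $U$ with a
finite cover $g:V\to U$, \'etale in codimension one, such that $(V,g^*\rd D)$ is
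a reduced snc pair.
\end{fact}

\begin{fact}[Dlt modifications, {\cite[Thm.~3.4]{Bir12}}]\label{fact:mmp}
Let $(X,D)$ be log canonical and let $\pi:X_0\to X$ be a projective log
resolution. Set $D_0:=\pi_*^{-1}D+\Exc(\pi)$. Then there is a finite
$(K_{X_0}+D_0)$-minimal model program over $X$,
$$
(X_0,D_0)\dashrightarrow(X_1,D_1)\dashrightarrow\cdots\dashrightarrow(X_r,D_r),
$$
such that $K_{X_r}+D_r$ is the pull-back of $K_X+D$. All pairs $(X_i,D_i)$ are
$\bQ$-factorial and dlt. Each step is a flip, or the contraction of a divisor
that is exceptional over $X$.
\end{fact}

The cited theorem applies because $K_{X_0}+D_0-\pi^*(K_X+D)$ is effective and
exceptional.

\subsection{Jet differentials on snc pairs}

We refer to \cite{GG80,Nog86,DL01} for the following material. For a function
$h$, the symbol $d^sh$ denotes the jet differential
$\gamma\mapsto(h\circ\gamma)^{(s)}$. It has weight $s$. We set
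$d^s\log h:=d^{s-1}(dh/h)$.

Let $(Y,D)$ be a reduced snc pair, with local coordinates $z_1,\dots,z_n$ in
which $D=\{z_1\cdots z_c=0\}$. Write $\ell_i=\log z_i$ for $i\leq c$ and
$\ell_i=z_i$ for $i>c$. The sheaf $\sJ^{k,m}_Y(\log D)$ is locally free. A local
basis is given by the monomials of weight $m$ in the $d^s\ell_i$, for
$1\leq s\leq k$. If $\xi_i$ are the logarithmic vector fields dual to the
$d\ell_i$, then the chain rule shows that for any regular function $h$,
$$
d^sh=\sum_i\xi_i(h)\,d^s\ell_i+(\text{terms with at least two factors}).
$$
This has the following consequences.

\begin{fact}[Pull-back]\label{fact:pb}
Let $\phi:Y'\to Y$ be a morphism, where $(Y',D')$ and $(Y,D)$ are reduced snc
pairs with $\phi^{-1}(D)\subseteq D'$ as sets. Then there is a pull-back map
$\phi^*\sJ^{k,m}_Y(\log D)\to\sJ^{k,m}_{Y'}(\log D')$. It is an isomorphism if
$\phi$ is \'etale and $D'=\phi^*D$.
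\end{fact}

\begin{fact}[Filtration by the number of factors]\label{fact:filt}
The monomials with at least a given number of factors span a subbundle of
$\sJ^{k,m}_Y(\log D)$ that does not depend on the coordinates. These subbundles
form a filtration that commutes with \'etale pull-back. Its associated graded
bundle is
$$
\bigoplus_{a_1+2a_2+\dots+ka_k=m}
\Sym^{a_1}\Omega^1_Y(\log D)\otimes\dots\otimes\Sym^{a_k}\Omega^1_Y(\log D).
$$
\end{fact}

\subsection{Reflexive jet differentials}

\begin{notation}
For a reduced pair $(X,D)$, let $\sJ^{[k,m]}_X(\log D)$ be the push-forward of
$\sJ^{k,m}(\log D)$ from $(X,D)_{\rm reg}$. This sheaf is reflexive. A rational
section is regular if and only if it is regular at the generic point of every
prime divisor.
\end{notation}

\begin{notation}
Let $\sigma$ be a rational jet differential on $X$, and let $F$ be a prime
divisor on a normal birational model $Y$. Near the generic point of $F$, the pair
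$(Y,F)$ is snc. We write $\ord_F\sigma$ for the order of $\sigma$ along $F$ as a
rational section of $\sJ^{k,m}_Y(\log F)$. This number depends only on the
valuation defined by $F$.
\end{notation}

\begin{obs}\label{obs:refl}
Let $(X,D)$ be any pair, with $\pi$ and $\wt D$ as in Theorem~\ref{thm:ext}. The
inclusion
$$
\pi_*\sJ^{k,m}_{\wt X}(\log\wt D)\subseteq\sJ^{[k,m]}_X(\log\rd D)
$$
is an equality in codimension one. Hence the left side is reflexive if and only
if equality holds everywhere. By Fact~\ref{fact:pb}, this happens if and only if
$\ord_F\sigma\geq0$ for every open set $U\subseteq X$, every section $\sigma$ of
the right side over $U$, and every exceptional prime divisor $F$ over $U$. In
particular, the condition does not depend on $\pi$.
\end{obs}

\section{Examples}\label{sec:examples}

\subsection{Logarithmic poles are necessary}

In contrast to $p$-forms, jet differentials acquire poles even on canonical
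spaces, cf.~\cite[Ex.~3.1.3]{GKK10}.

\begin{ex}
Let $X=\bA^2/\{\pm1\}$. The invariant differential $(dx)^2$ descends to the
smooth locus of $X$. The minimal resolution has a chart with coordinates $u=x^2$
and $v=y/x$, where
$$
(dx)^2=\frac{(du)^2}{4u}=\frac u4\,(d\log u)^2 .
$$
This is a logarithmic jet differential, but not a regular one.
\end{ex}

\subsection{Jets of bounded order do not suffice}

\begin{ex}
Let $X\subset\bA^{n+1}$ be a hypersurface whose only singular point is the
origin, and let $k\leq n-2$. The jet scheme $J_kX\subset\bA^{(n+1)(k+1)}$ is cut
out by $k+1$ equations. Its part over the smooth locus is smooth of dimension
$n(k+1)$, and its fibre over the origin has dimension at most
$(n+1)k\leq n(k+1)-2$. So $J_kX$ is a complete intersection that is regular in
codimension one, and therefore normal.

A jet differential of order $k$ on $X\setminus\{0\}$ is a function on
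$J_k(X\setminus\{0\})$. It extends to $J_kX$, so it is the restriction of a jet
differential on $\bA^{n+1}$, and its pull-back to any resolution is regular. The
same argument applies to affine open subsets of $X$. On the other hand, the cone
over a smooth hypersurface of degree at least $n+2$ in $\bP^n$ is not log
canonical.
\end{ex}

\part{APPLICATIONS}\label{part:app}

\section{Pulling back reflexive jet differentials}

The pull-back of a reflexive jet differential is a priori only defined away from
the preimage of the singular locus, and this preimage may contain divisors. The
extension theorem controls the poles along them.

\begin{thm}[Pull-back map on log canonical pairs]\label{thm:pullback}
Let $(X,D)$ be log canonical and set $W:=(X,D)_{\rm sing}\cup\supp\rd D$. Let
$\phi:Z\to X$ be a morphism from a normal variety with $\phi(Z)\not\subseteq W$,
and let $\Delta$ be the largest reduced divisor in $\phi^{-1}(W)$. Then the usual
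pull-back over $X\setminus W$ extends to a morphism
$$
\phi^*\sJ^{[k,m]}_X(\log\rd D)\to\sJ^{[k,m]}_Z(\log\Delta).
$$
\end{thm}

\begin{proof}
Let $\pi:\wt X\to X$ be a strong log resolution. The target sheaf is reflexive,
so we may remove a set of codimension two from $Z$. We may thus assume that
$(Z,\Delta)$ is snc, that $\phi^{-1}(W)=\Delta$, and that $\phi$ lifts to a
morphism $\wt\phi:Z\to\wt X$. Then $\wt\phi^{-1}(\wt D)\subseteq\Delta$. By
Theorem~\ref{thm:ext}, a local section of $\sJ^{[k,m]}_X(\log\rd D)$ defines a
section of $\sJ^{k,m}_{\wt X}(\log\wt D)$. Now apply Fact~\ref{fact:pb} to
$\wt\phi$.
\end{proof}

\section{Entire curves in the smooth locus}

Let $(Y,D)$ be a projective reduced snc pair and $\sA$ an ample line bundle. The
fundamental vanishing theorem says that $\sigma(\gamma)\equiv0$ for every section
$\sigma$ of $\sJ^{k,m}_Y(\log D)\otimes\sA^{-1}$ and every holomorphic map
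$\gamma:\bC\to Y\setminus D$, see \cite{SY97,DL01}. We extend it to singular
pairs.

\begin{thm}[Fundamental vanishing on log canonical pairs]\label{thm:entire}
Let $(X,D)$ be a projective log canonical pair, let $\sA$ be an ample line
bundle, and let
$$
\sigma\in H^0\bigl(X,\,\sJ^{[k,m]}_X(\log\rd D)\otimes\sA^{-1}\bigr).
$$
Then $\sigma(\gamma)\equiv0$ for every holomorphic map
$\gamma:\bC\to(X,D)_{\rm reg}\setminus\supp\rd D$.
\end{thm}

\begin{proof}
Let $\pi:\wt X\to X$ be a strong log resolution. There are a number $r>0$ and an
effective exceptional divisor $G$ such that $\wt\sA:=\pi^*\sA^{r}(-G)$ is ample.
By Theorem~\ref{thm:ext}, the power $\sigma^r$ is a section of
$$
\sJ^{k,rm}_{\wt X}(\log\wt D)\otimes\pi^*\sA^{-r}\subseteq
\sJ^{k,rm}_{\wt X}(\log\wt D)\otimes\wt\sA^{-1}.
$$
Since $\gamma$ lifts to $\wt X\setminus\wt D$, the snc case applies.
\end{proof}

\begin{ex}[Failure without log canonicity]\label{ex:entire}
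The quintic surface
$$
X=\{x_0x_1^4+x_2^5+x_3^5=0\}\subset\bP^3
$$
has a single singular point, and $K_X$ is the hyperplane class $H$. Let
$\pi:\wt X\to X$ be a log resolution with exceptional divisor $E$. Apply
Theorem~\ref{thm:count} below to $(\wt X,E)$ and $N=\frac12\pi^*H$. The divisor
$N-(K_{\wt X}+E)$ is $\bQ$-linearly equivalent to $-\frac12\pi^*H$ plus an
exceptional divisor. We therefore obtain a non-zero section $\sigma$ of
$\sJ^{[k,m]}_X\otimes\sO_X(-rH)$, for suitable $k,m,r>0$.

The open set $\{x_1\neq0\}\subset X$ is isomorphic to $\bA^2$, and every $k$-jet
in $\bA^2$ is the jet of a polynomial curve. Hence $\sigma(\gamma)\not\equiv0$
for some entire curve $\gamma$ in the smooth locus of $X$.
\end{ex}

\part{JET DIFFERENTIALS ON DLT PAIRS}\label{part:dlt}

\section{Tensors with bounded poles}

The leading term of a jet differential along a boundary component will be a
tensor whose poles are controlled by the different. We first make this notion of
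control precise.

\begin{defn}[Bounded tensors]\label{def:bounded}
Let $(S,B)$ be a pair, $M$ a $\bQ$-divisor on $S$, and $\tau$ a rational section
of $(\Omega^1_S)^{\otimes q}$, with $q\geq0$. Let $Q\subset S$ be a prime
divisor. Choose coordinates $y_j$ at a general point of $Q$ such that
$Q=\{y_1=0\}$. Set $\eta_1=dy_1/y_1$ and $\eta_j=dy_j$ for $j>1$, and write
$$
\tau=\sum_I\tau_I\,\eta_{i_1}\otimes\dots\otimes\eta_{i_q}.
$$
Let $\nu(I)$ be the number of entries of $I$ that equal $1$. We call $\tau$
\emph{$(B,M)$-bounded along $Q$} if
\begin{equation}\label{eq:bounded}
\ord_Q\tau_I\geq\nu(I)\,(1-\mult_QB)-\mult_QM\qquad\text{for all }I.
\end{equation}
We call $\tau$ \emph{$(B,M)$-bounded} if this holds for every $Q$.
\end{defn}

The condition does not depend on the coordinates, and it is preserved when $B$ or
$M$ is increased. It can be expressed on a cover. If $(S,B)$ is a projective snc
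pair, choose a Kawamata cover $g:S'\to S$ adapted to $B$. The variety $S'$
carries the \emph{orbifold cotangent bundle} $g^*\Omega^1(S,B)$. If locally
$B=\sum b_j\{y_j=0\}$, then this bundle is generated by the pull-backs of the
multivalued forms $y_j^{-b_j}dy_j$. Its first Chern class is $g^*(K_S+B)$.
Provided that $g^*M$ is integral, $\tau$ is $(B,M)$-bounded if and only if
$g^*\tau$ is a regular section of
$\bigl(g^*\Omega^1(S,B)\bigr)^{\otimes q}\otimes\sO_{S'}(g^*M)$.

\begin{fact}[Campana--P\u aun, {\cite[Thm.~1.3]{CP19}}]\label{fact:CP}
Let $(S,B)$ be a projective snc pair with $K_S+B$ pseudo-effective, and let
$\alpha$ be a movable curve class on $S$. Then every torsion-free quotient of a
tensor power of $g^*\Omega^1(S,B)$ has non-negative degree with respect to
$g^*\alpha$.
\end{fact}

\begin{lem}[Bounded tensors in degree zero]\label{lem:degree}
In the setting of Fact~\ref{fact:CP}, assume that $(K_S+B)\cdot\alpha=0$. If
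there is a non-zero $(B,M)$-bounded tensor $\tau$, then $M\cdot\alpha\geq0$.
\end{lem}

\begin{proof}
Replacing $\tau$ by $\tau^{\otimes r}$ and $M$ by $rM$, we may assume that $M$ is
integral. If $q=0$, then $\dv\tau+M$ is effective and we are done. Otherwise
$g^*\tau$ embeds $\sO_{S'}(-g^*M)$ into
$\bigl(g^*\Omega^1(S,B)\bigr)^{\otimes q}$. This bundle has degree zero with
respect to $g^*\alpha$. By Fact~\ref{fact:CP}, its quotient by the saturation of
the image has non-negative degree. So the saturation has non-positive degree, and
so does its subsheaf $\sO_{S'}(-g^*M)$.
\end{proof}

\section{Leading terms along the boundary}

\subsection{Leading terms on snc pairs}\label{ssec:leadsnc}

Let $(V,D_V)$ be a reduced snc pair and $S$ a component of $D_V$. Set
$D_S:=(D_V-S)|_S$. There is an exact residue sequence of vector bundles on $S$,
$$
0\to\Omega^1_S(\log D_S)\to\Omega^1_V(\log D_V)|_S\to\sO_S\to0.
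$$
Restrict the filtration of Fact~\ref{fact:filt} to $S$, and refine it by the
number of factors that lie in $\Omega^1_S(\log D_S)$. We obtain a filtration of
$\sJ^{k,m}_V(\log D_V)|_S$ by subbundles, with associated graded bundle
$$
\bigoplus_{\substack{a,b\in\bN^k\\ \sum s(a_s+b_s)=m}}
\Sym^{a_1}\Omega^1_S(\log D_S)\otimes\dots\otimes\Sym^{a_k}\Omega^1_S(\log D_S).
$$
By symmetrisation, each summand is a subbundle of a tensor power of
$\Omega^1_S(\log D_S)$.

A non-zero rational section of $\sJ^{k,m}_V(\log D_V)|_S$ lies in a smallest step
of this filtration, and its image in the corresponding graded piece is non-zero.
We call the non-zero components of this image its \emph{leading terms}. The
construction has the following two properties.

\begin{obs}\label{obs:lead}
Leading terms depend only on a neighbourhood of the generic point of $S$, and
they commute with pull-back by morphisms that are \'etale there.

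If $L$ is a divisor on $S$, then the leading terms of a regular section of
$\sJ^{k,m}_V(\log D_V)|_S\otimes\sO_S(L)$ are regular sections of bundles
$\Omega^1_S(\log D_S)^{\otimes q}\otimes\sO_S(L)$. Indeed, a section that lies in
a subbundle generically lies in it everywhere.
\end{obs}

\subsection{Main result of this section}

On a dlt pair, the leading terms are still defined at the generic point of a
boundary component. The point is to control them along the divisors of that
component where the ambient space is singular.

\begin{prop}[Leading terms on dlt pairs]\label{prop:lead}
Let $(X,D)$ be a $\bQ$-factorial dlt pair, let $S$ be a component of $\rd D$, and
let $\Delta$ be the different of Fact~\ref{fact:adj}. Let $\sigma$ be a rational
section of $\sJ^{[k,m]}_X(\log\rd D)$ with polar divisor $P\geq0$, and assume
that $S\subseteq\supp P$. Then there are a $\bQ$-Cartier $\bQ$-divisor
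$M\sim_\bQ P|_S$ and a non-zero $(\Delta,M)$-bounded tensor on $S$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:lead}}

\subsubsection{Construction of the tensor}

Set $p:=\mult_SP$ and choose a rational function $h$ on $X$ with $\ord_Sh=1$. The
divisor $P':=P-p\dv h$ is $\bQ$-Cartier and does not contain $S$. Set
$M:=P'|_S$.

The pair $(X,\rd D)$ is snc at the generic point of $S$, and $h^p\sigma$ is
regular and non-vanishing there. Let $\tau$ be a leading term of
$(h^p\sigma)|_S$. Since $\Delta_0\leq\Delta$, it suffices to show that $\tau$ is
$(\Delta_0,M)$-bounded along every prime divisor $Q\subset S$.

\subsubsection{Passing to a cover}

The generic point of $Q$ has codimension two in $X$. Fact~\ref{fact:codim2}
therefore provides a cover $g:V\to U$ of a neighbourhood of this point. Set
$D_V:=g^*\rd D$, choose a component $S'$ of $g^{-1}(S)$, and set
$D_{S'}:=(D_V-S')|_{S'}$. Let $g_S:S'\to S\cap U$ be the induced finite morphism.
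Choose a prime divisor $Q'\subset S'$ over $Q$, and let $e$ be its ramification
index.

As $g$ is \'etale in codimension one, $g^*(h^p\sigma)$ is a section of
$\sJ^{k,m}_V(\log D_V)\otimes\sO_V(g^*P')$ in codimension one. Since $V$ is
smooth and this sheaf is locally free, it is a section everywhere. By
Observation~\ref{obs:lead}, $g_S^*\tau$ is a regular section of
\begin{equation}\label{eq:upstairs}
\Omega^1_{S'}(\log D_{S'})^{\otimes q}\otimes\sO_{S'}(g_S^*M).
\end{equation}
Moreover $K_V+D_V=g^*(K_X+\rd D)$, and Poincar\'e residues commute with
pull-back. Hence
\begin{equation}\label{eq:crepant}
K_{S'}+D_{S'}=g_S^*(K_S+\Delta_0).
\end{equation}

\subsubsection{End of proof}

We use the notation of Definition~\ref{def:bounded}.

If $Q'\subseteq D_{S'}$, then $\mult_Q\Delta_0=1$ by \eqref{eq:crepant}. The forms
$g_S^*\eta_j$ are a basis of $\Omega^1_{S'}(\log D_{S'})$ at the generic point of
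$Q'$. So \eqref{eq:upstairs} gives $\ord_Q\tau_I\geq-\mult_QM$.

If $Q'\not\subseteq D_{S'}$, then $\mult_Q\Delta_0=1-1/e$ by \eqref{eq:crepant}.
Let $y'$ be a local equation of $Q'$. A basis is now given by $y'g_S^*\eta_1$ and
the $g_S^*\eta_j$ for $j>1$. So \eqref{eq:upstairs} gives
$e\ord_Q\tau_I\geq\nu(I)-e\mult_QM$.

In both cases this is the inequality \eqref{eq:bounded}. \qed

\part{ASYMPTOTIC METHODS}\label{part:asy}

\section{Counting jet differentials}

\subsection{Main result of this section}

The following estimate is a variant of the main estimate of \cite{Dem11}. We need
an upper bound as well as a lower bound, both in the logarithmic setting, and so
we give a complete proof.

\begin{notation}\label{not:count}
Let $(Y,D)$ be a projective reduced snc pair of dimension $n$. Let $r_{k,m}$ be
the rank of $\sJ^{k,m}_Y(\log D)$, and set
$$
H_k:=1+\frac12+\dots+\frac1k,\qquad\theta_k:=\frac{H_k}{nk}.
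$$
For a $\bQ$-divisor $N$ on $Y$ and for $m$ sufficiently divisible, set
$$
w_{k,m}(N):=\frac{n!}{r_{k,m}\,(m\theta_k)^n}\;
h^0\Bigl(Y,\,\sJ^{k,m}_Y(\log D)\otimes\sO_Y\bigl(m\theta_k(N-K_Y-D)\bigr)\Bigr).
$$
All limits in $m$ are taken for fixed $k$, over sufficiently divisible $m$.
\end{notation}

\begin{thm}[Asymptotic count of jet differentials]\label{thm:count}
There is a constant $C$, depending only on $Y$, $D$ and $N$, such that for all
$k\geq2$,
$$
\limsup_{m\to\infty}w_{k,m}(N)\leq\vol(N)+\frac C{H_k}.
$$
If $N$ is nef, then also
$$
\liminf_{m\to\infty}w_{k,m}(N)\geq\vol(N)-\frac C{H_k}.
$$
\end{thm}

\subsection{Preparation for the proof of Theorem~\ref{thm:count}}

We write $|\cdot|$ for the $\ell^1$-norm. The first lemma is standard,
cf.~\cite{Kur06}.

\begin{lem}[Variation of cohomology]\label{lem:lip}
Let $L_1,\dots,L_s$ be divisors on a smooth projective scheme $Y$ of pure
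dimension $n$, and write $L(a)=\sum a_jL_j$. There is a constant $C$ such that
for all $i$ and all $a,b\in\mathbb Z^s$,
$$
\bigl|h^i(L(a))-h^i(L(b))\bigr|\leq C\,|a-b|\,(1+|a|+|b|)^{n-1}.
$$
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Every divisor is linearly
equivalent to a difference of smooth very ample divisors, so we may assume that
the $L_j$ are of this kind. If $a_j$ is increased by one, the restriction
sequence shows that $h^i$ changes by at most the total dimension of the
cohomology of $(L(a)+L_j)|_{L_j}$. By induction, this is $O((1+|a|)^{n-1})$. Pass
from $a$ to $b$ in $|a-b|$ steps.
\end{proof}

The second lemma says that a typical monomial contains each of the $n$ directions
about equally often.

\begin{lem}[Concentration]\label{lem:conc}
Let $I_{k,m}$ be the set of matrices $a=(a_{s,j})\in\bN^{k\times n}$ with
$\sum_{s,j}s\,a_{s,j}=m$. Define $u(a)\in\bQ^n$ by
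$$
\sum_sa_{s,j}=m\theta_k\,(1+u_j(a)).
$$
There is a constant $C_n$ such that for all $k\geq2$,
$$
\lim_{m\to\infty}\frac1{\#I_{k,m}}\sum_{a\in I_{k,m}}|u(a)|\,(1+|u(a)|)^{n-1}
\leq\frac{C_n}{H_k}.
$$
\end{lem}

\begin{proof}
Forgetting $a_{1,1}$ identifies $I_{k,m}$ with the set of lattice points in the
$m$-th dilate of a fixed simplex. So the points $x_{s,j}=s\,a_{s,j}/m$ become
equidistributed in the standard simplex $\{x\geq0,\ \sum x_{s,j}=1\}$. The limit
in question is the expectation of $|u|(1+|u|)^{n-1}$ for the uniform distribution
on this simplex, where
$$
u_j=\frac{nk}{H_k}\sum_s\frac{x_{s,j}}s-1.
$$
We realise the uniform distribution as $x_{s,j}=e_{s,j}/e$. Here the $e_{s,j}$
are independent exponential variables of mean one, and $e$ is their sum. Recall
that $e$ and $x$ are independent. We have
$$
\frac e{nk}\,u_j=\frac1{H_k}\sum_s\frac{e_{s,j}-1}s-\frac1{nk}\sum_{s,i}(e_{s,i}-1).
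$$
The right side has the form $\sum c_{s,i}(e_{s,i}-1)$. Since $H_k\leq2\sqrt k$,
its coefficient vector has Euclidean norm
$$
\|c\|_2\leq\frac{2}{H_k}+\frac1{\sqrt{nk}}\leq\frac4{H_k}.
$$
Expand the $2n$-th power of this sum. A monomial has expectation zero unless each
variable in it occurs at least twice, and $\sum|c_{s,i}|^b\leq\|c\|_2^b$ for
$b\geq2$. Hence the $2n$-th moment is at most $C_n'\|c\|_2^{2n}$. Jensen's
inequality gives $\bE\bigl[(e/nk)^{2n}\bigr]\geq1$, so by independence
$$
\bE\bigl[u_j^{2n}\bigr]\leq C_n'\,(4/H_k)^{2n}.
$$
The lemma follows from H\"older's inequality, because $H_k\geq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

Resolving a rational section of the flag bundle, we find a smooth projective
variety $Y'$ and a birational morphism $\rho:Y'\to Y$ such that
$\rho^*\Omega^1_Y(\log D)$ has a filtration with invertible quotients
$\sO_{Y'}(L_1),\dots,\sO_{Y'}(L_n)$. Then $\sum L_j\sim\rho^*(K_Y+D)$. Pulling
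back by $\rho$ does not change the cohomology of vector bundles.

Let $\mathscr E$ be the pull-back of the twisted jet bundle that appears in
Notation~\ref{not:count}. By Fact~\ref{fact:filt}, it has a filtration with
invertible quotients $\sO_{Y'}(N_a)$, one for each $a\in I_{k,m}$, where
$$
N_a=m\theta_k\Bigl(\rho^*N+\sum_ju_j(a)L_j\Bigr).
$$
In short exact sequences, $h^0$ is subadditive and $h^0-h^1$ is superadditive.
Therefore
$$
\sum_a\bigl(h^0(N_a)-h^1(N_a)\bigr)\leq h^0(\mathscr E)\leq\sum_ah^0(N_a).
$$
Apply Lemma~\ref{lem:lip} to $L_1,\dots,L_n$ and to a fixed integral multiple of
$\rho^*N$. This gives a constant $C'$, independent of $k$, $m$ and $a$, with
$$
\bigl|h^i(N_a)-h^i(m\theta_k\rho^*N)\bigr|\leq
C'\,(m\theta_k)^n\,|u(a)|\,(1+|u(a)|)^{n-1}.
$$
Now average over the $r_{k,m}$ elements of $I_{k,m}$ and use
Lemma~\ref{lem:conc}. The upper bound follows from the definition of the volume.
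If $N$ is nef, then for sufficiently divisible $l$ we have
$h^1(lN)=O(l^{n-1})$ and $h^0(lN)=\vol(N)\,l^n/n!+O(l^{n-1})$, see
\cite[Thm.~1.4.40 and Cor.~1.4.41]{Laz04}. This gives the lower bound. \qed

\part{PROOF OF THE MAIN THEOREMS}\label{part:proof}

\section{Proof of Theorem~\ref{thm:ext}, idea of proof}

Suppose that $X$ is log canonical with an isolated singularity, and that the
exceptional set of $\pi$ is a single smooth divisor $S$ with $-S|_S$ ample. Then
$-K_S$ is ample or torsion. A jet differential with a pole of order $p>0$ along
$S$ has a leading term, which is a non-zero section of
$(\Omega^1_S)^{\otimes q}\otimes\sO_S(pS)$. So a tensor power of $\Omega^1_S$
contains an ample line bundle. After adding a boundary $B$ with
$K_S+B\sim_\bQ0$, this contradicts Lemma~\ref{lem:degree}.

In general, the components of the exceptional set may well be of log general
type, and the argument cannot be run on $\wt X$. We run it on the singular models
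of Fact~\ref{fact:mmp} instead, where Proposition~\ref{prop:lead} supplies the
leading terms. The divisors of discrepancy $-1$ are not contracted by the minimal
model program, so they have to be treated all at once. One proposition covers
both the divisorial contractions and this last step.

\section{Proof of Theorem~\ref{thm:ext}}

\subsection{Extension across a contraction}

\begin{prop}[Extension across a contraction]\label{prop:key}
Let $(X,D)$ be a $\bQ$-factorial dlt pair, and let $f:X\to Z$ be a projective
birational morphism to a normal variety. Assume that $-(K_X+D)$ is $f$-semiample,
and that all $f$-exceptional prime divisors are components of $\rd D$. If a
rational section $\sigma$ of $\sJ^{[k,m]}_X(\log\rd D)$ has poles only along
$f$-exceptional divisors, then it is regular.
\end{prop}

We argue by contradiction, and assume that the polar divisor $P=\sum p_iS_i$ of
$\sigma$ is not zero. Here all $p_i$ are positive.

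\subsection{Proof of Proposition~\ref{prop:key}: simplifications}

The statement is local on $Z$, so we may take $Z$ to be affine. Then
$-r(K_X+D)$ is Cartier and globally generated for some $r\geq2$. Let $G$ be a
general member of a basepoint-free subsystem. The pair $(X,D+\frac1rG)$ is dlt,
and its boundary has the same round-down as $D$. We may therefore assume the
following.

\begin{awlog}\label{awlog:CY}
The variety $Z$ is closed in $\bA^b$, and $K_X+D\sim_\bQ0$.
\end{awlog}

Fix a locally closed embedding $X\subseteq\bP^c$, and set
$$
t:=\max_i\dim f(S_i)\leq n-2.
$$
Choose general hyperplanes $A_1,\dots,A_t\subset\bA^b$ and
$A'_1,\dots,A'_{n-2-t}\subset\bP^c$. Consider the normal surface
$$
\Sigma:=X\cap f^{-1}(A_1\cap\dots\cap A_t)\cap A'_1\cap\dots\cap A'_{n-2-t},
$$
and set $C_i:=S_i\cap\Sigma$. If $\dim f(S_i)<t$, then $C_i$ is empty. Otherwise
$C_i$ is a non-empty complete curve, possibly disconnected, whose components are
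contracted by $f$. By generality, $C_i$ avoids any given closed subset of
codimension two in $S_i$.

\subsection{Proof of Proposition~\ref{prop:key}: the degree of the polar divisor}

\begin{claim}\label{claim:nonneg}
If $\dim f(S_i)=t$, then $P\cdot C_i\geq0$.
\end{claim}

\begin{proof}
Write $S=S_i$ and $C=C_i$. By Fact~\ref{fact:adj} and
Assumption~\ref{awlog:CY}, the pair $(S,\Delta)$ is log canonical and
$K_S+\Delta\sim_\bQ0$. Proposition~\ref{prop:lead} gives a divisor
$M\sim_\bQ P|_S$ and a non-zero $(\Delta,M)$-bounded tensor $\tau$. We transfer
these data to a smooth projective model of $S$, where Lemma~\ref{lem:degree}
applies.

\emph{The model.} Since $f$ is proper, $S$ embeds as a closed subvariety of
$\bA^b\times\bP^c$. Let $\ol S$ be a projective resolution of its closure in
$\bP^b\times\bP^c$, with projections $\phi:\ol S\to\bP^b$ and
$\psi:\ol S\to\bP^c$. Then $\mu:\phi^{-1}(\bA^b)\to S$ is a resolution. Let $B_1$
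be the closure of
$$
\mu_*^{-1}\Delta+(\text{the sum of all $\mu$-exceptional prime divisors}).
$$
We choose $\ol S$ so that $B_1$ has snc support.

Call a divisor on $\ol S$ \emph{negligible} if each of its components is
$\mu$-exceptional or lies over the hyperplane at infinity
$A_\infty\subset\bP^b$. There are only finitely many negligible prime divisors.
By generality, $C$ lies in the smooth locus of $S$, the map $\mu$ is an
isomorphism over a neighbourhood of $C$, and $\mu^{-1}(C)$ is disjoint from all
negligible divisors. The class of $\mu^{-1}(C)$ is
$$
\alpha=c_1\bigl(\phi^*\sO(1)\bigr)^t\cdot c_1\bigl(\psi^*\sO(1)\bigr)^{n-2-t}.
$$
This class is movable, and negligible divisors have degree zero on it.

\emph{The boundary.} Since $(S,\Delta)$ is log canonical with
$K_S+\Delta\sim_\bQ0$, we have
$$
K_{\ol S}+B_1\sim_\bQ G_1+G_\infty,
$$
where $G_1$ is effective and negligible, and $G_\infty$ is supported on
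$\phi^{-1}(A_\infty)$. Choose $l>0$ such that $G_\infty+l\,\phi^*A_\infty$ is
effective. Let $B_2$ be the pull-back by $\phi$ of a general hypersurface of
degree $l$. If $t=0$, then $G_\infty$ and $B_2$ are zero. With $B:=B_1+B_2$, the
pair $(\ol S,B)$ is snc, and $K_{\ol S}+B$ is $\bQ$-linearly equivalent to an
effective negligible divisor. In particular, $K_{\ol S}+B$ is pseudo-effective
and $(K_{\ol S}+B)\cdot\alpha=0$.

\emph{The tensor.} Let $\ol M$ be the closure of the strict transform of $M$,
plus a sufficiently large negligible divisor. Then $\tau$ is $(B,\ol M)$-bounded.
Along the strict transforms of divisors of $S$, this follows from
$(\Delta,M)$-boundedness. Along the finitely many remaining prime divisors, it
holds by the choice of $\ol M$. Lemma~\ref{lem:degree} now gives
$$
0\leq\ol M\cdot\alpha=M\cdot C=P\cdot C.\qedhere
$$
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}: end of proof}

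The morphism $f|_\Sigma$ is projective and birational onto its image. The divisor
$P|_\Sigma=\sum p_iC_i$ is non-zero and $\bQ$-Cartier, and it is contracted to
finitely many points. The intersection form on the exceptional curves of a
birational morphism of normal surfaces is negative definite,
cf.~\cite[Lem.~3.40]{KM98}. Hence
$$
\sum_ip_i\,(P\cdot C_i)=(P|_\Sigma)^2<0.
$$
This contradicts Claim~\ref{claim:nonneg} and proves Proposition~\ref{prop:key}.
\qed

\subsection{Proof of Theorem~\ref{thm:ext}: descending induction}

By Observation~\ref{obs:refl}, we may assume that $\pi$ is projective. Replacing
$X$ by an open subset, it suffices to show that every global section $\sigma$ of
$\sJ^{[k,m]}_X(\log\rd D)$ is regular as a section of
$\sJ^{k,m}_{\wt X}(\log\wt D)$.

Apply Fact~\ref{fact:mmp} with $X_0=\wt X$. Note that $\rd{D_i}$ is the sum of
the strict transform of $\rd D$ and of all prime divisors of $X_i$ that are
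exceptional over $X$. We show by descending induction on $i$ that
$$
\sigma\in H^0\bigl(X_i,\,\sJ^{[k,m]}_{X_i}(\log\rd{D_i})\bigr).
$$
For $i=r$, this is Proposition~\ref{prop:key} for the morphism $X_r\to X$, since
$K_{X_r}+D_r$ is a pull-back from $X$. Assume that the statement holds for some
$i>0$. If $X_{i-1}\dashrightarrow X_i$ is a flip, then it is an isomorphism in
codimension one, and the statement for $i-1$ follows by reflexivity. If it is a
divisorial contraction, then $-(K_{X_{i-1}}+D_{i-1})$ is relatively ample and the
contracted divisor lies in $\rd{D_{i-1}}$. So Proposition~\ref{prop:key} applies
again.

Since $\rd{D_0}=\wt D$, the case $i=0$ is Theorem~\ref{thm:ext}. \qed

\section{Proof of Theorem~\ref{thm:char}}

The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:ext}. We show that (2)
and (3) are equivalent for each fixed $k$ and $m$. We then show that (2) fails as
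stated if the pair is not log canonical.

\subsection{Extension implies the bound along arcs}

By Observation~\ref{obs:refl}, we may take $\pi$ to be a strong log resolution.
An arc $\gamma$ as in (3) lifts to an arc in $\wt X$ that is not contained in
$\wt D$. Along the lifted arc, each $d^s\ell_i$ has a pole of order at most $s$.
By (2), $\sigma$ is a polynomial of weight $m$ in the $d^s\ell_i$ with regular
coefficients. Hence $\ord_0\sigma(\gamma)\geq-m$.

\subsection{The bound along arcs implies extension}

Assume that a local section $\sigma$ of $\sJ^{[k,m]}_X(\log D)$ satisfies
$\ord_F\sigma=-p<0$ for some exceptional prime divisor $F\subset\wt X$. Choose a
small holomorphic chart at a general point of $F$, in which
$\wt D=F=\{z_1=0\}$. The complement of $F$ in this chart is mapped to
$X\setminus(X_{\rm sing}\cup D)$. Write
$$
\sigma=z_1^{-p}(\sigma_0+z_1\sigma_1),
$$
where $\sigma_0\neq0$ and $\sigma_1$ are logarithmic jet differentials, and the
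coefficients of $\sigma_0$ do not depend on $z_1$.

Choose germs of holomorphic functions $v_1(\zeta),\dots,v_n(\zeta)$ such that the
substitution
$$
d^s\ell_i\mapsto v_i^{(s)}\quad(i\geq1),\qquad z_i\mapsto v_i\quad(i\geq2)
$$
turns $\sigma_0$ into a function that does not vanish at $\zeta=0$. This is
possible because the $k$-jets of the $v_i$ can be prescribed freely. For a
positive integer $a$, consider the arc
$$
\gamma_a(\zeta):=\bigl(\zeta^ae^{v_1(\zeta)},\,v_2(\zeta),\dots,v_n(\zeta)\bigr).
$$
Along this arc, $d\ell_1=a/\zeta+v_1'$. It follows that
$\sigma_0(\gamma_a)=\sum_{j\geq-m}c_j(a)\zeta^j$, where the $c_j$ are polynomials
in $a$, and $c_0(0)\neq0$ by the choice of the $v_i$.

Choose $a>m$ with $c_0(a)\neq0$. Then $(z_1\sigma_1)(\gamma_a)$ vanishes to order
at least $a-m>0$, so $(\sigma_0+z_1\sigma_1)(\gamma_a)$ has order at most zero.
Therefore
$$
\ord_0\sigma(\gamma_a)\leq-ap<-m,
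$$
and the arc $\pi\circ\gamma_a$ violates (3).

\subsection{Extension implies log canonicity}

Assume that $(X,D)$ is not log canonical. We may replace $X$ by any neighbourhood
of a point where log canonicity fails, and so assume the following.

\begin{awlog}
The variety $X$ is affine, and $K_X+D\sim_\bQ0$.
\end{awlog}

\subsubsection{Compactification}

Choose a normal projective compactification $\ol X$ of $X$, with an ample Cartier
divisor $A$ supported on $\ol X\setminus X$. Choose a projective resolution
$\rho:Y\to\ol X$ and a reduced snc divisor $D_Y$ on $Y$ such that, over $X$, the
morphism $\rho$ is a log resolution of $(X,D)$ and $D_Y$ is the sum of the strict
transform of $D$ and the exceptional divisors. Then
$$
K_Y+D_Y\sim_\bQ G^+-G^-+G_\infty.
$$
Here $G_\infty$ lies over $\ol X\setminus X$. The divisors $G^+$ and $G^-$ are
effective and have no common component, and their components are closures of
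exceptional divisors over $X$. Their coefficients are given by the log
discrepancies of $(X,D)$. Since the pair is not log canonical, $G^-\neq0$.

The divisor $N:=\rho^*A$ is nef and big. By \cite[Thm.~A]{FKL16}, subtracting a
non-zero effective divisor from a nef and big divisor strictly decreases the
volume. Thus $\vol(N-G^-)<\vol(N)$. Apply Theorem~\ref{thm:count} to $(Y,D_Y)$,
once with $N$ and once with $N-G^-$. Since $H_k\to\infty$, we find that for every
$k\gg0$ and all sufficiently large and divisible $m$,
\begin{equation}\label{eq:strict}
w_{k,m}(N-G^-)<w_{k,m}(N).
\end{equation}

\subsubsection{End of proof}

Set $T:=N-G^++G^--G_\infty$, so that $T\sim_\bQ N-K_Y-D_Y$. By
\eqref{eq:strict}, there is a section
$$
\sigma\in H^0\bigl(Y,\,\sJ^{k,m}_Y(\log D_Y)\otimes\sO_Y(m\theta_kT)\bigr)
$$
that is not a section of the subsheaf
$\sJ^{k,m}_Y(\log D_Y)\otimes\sO_Y\bigl(m\theta_k(T-G^-)\bigr)$. We view $\sigma$
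as a rational jet differential. Over $X$ the divisor $T$ is exceptional, so
$\sigma$ is a global section of $\sJ^{[k,m]}_X(\log D)$. On the other hand, every
component of $G^-$ has coefficient zero in $T-G^-$. Hence $\ord_F\sigma<0$ for
some component $F$ of $G^-$. By Observation~\ref{obs:refl}, statement (2) fails
for these values of $k$ and $m$. This completes the proof of
Theorem~\ref{thm:char}. \qed

\begin{thebibliography}{GKKP11}

\bibitem[Bir12]{Bir12} C.~Birkar, \emph{Existence of log canonical flips and a
special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

\bibitem[Cad19]{Cad19} B.~Cadorel, \emph{Generalized algebraic Morse inequalities
and jet differentials}, arXiv:1912.03952.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun, \emph{Foliations with positive
slopes and birational stability of orbifold cotangent bundles}, Publ. Math.
IH\'ES \textbf{129} (2019), 1--49.

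\bibitem[Dem97]{Dem97} J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi
hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math.
\textbf{62}, Part~2 (1997), 285--360.

\bibitem[Dem11]{Dem11} J.-P.~Demailly, \emph{Holomorphic Morse inequalities and
the Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. \textbf{7} (2011),
1165--1207.

\bibitem[DL01]{DL01} G.~Dethloff and S.~Lu, \emph{Logarithmic jet bundles and
applications}, Osaka J. Math. \textbf{38} (2001), 185--237.

\bibitem[EMY03]{EMY03} L.~Ein, M.~Musta\c t\u a and T.~Yasuda, \emph{Jet schemes,
log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153}
(2003), 519--535.

\bibitem[FKL16]{FKL16} M.~Fulger, J.~Koll\'ar and B.~Lehmann, \emph{Volume and
Hilbert function of $\mathbb R$-divisors}, Michigan Math. J. \textbf{65} (2016),
371--387.

\bibitem[GG80]{GG80} M.~Green and P.~Griffiths, \emph{Two applications of
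algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979,
Springer, 1980, 41--74.

\bibitem[GKK10]{GKK10} D.~Greb, S.~Kebekus and S.~J.~Kov\'acs, \emph{Extension
theorems for differential forms and Bogomolov--Sommese vanishing on log canonical
varieties}, Compos. Math. \textbf{146} (2010), 193--219.

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~J.~Kov\'acs and T.~Peternell,
\emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES
\textbf{114} (2011), 87--169.

\bibitem[KRT26]{KRT26} S.~Kebekus, E.~Rousseau and F.~Touzet,
\emph{Irregularities of special $\mathcal C$-pairs}, arXiv:2601.07318.

\bibitem[KS21]{KS21} S.~Kebekus and C.~Schnell, \emph{Extending holomorphic forms
from the regular locus of a complex space to a resolution of singularities},
J. Amer. Math. Soc. \textbf{34} (2021), 315--368.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model
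program}, Cambridge Tracts in Math. \textbf{200}, 2013.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, 1998.

\bibitem[K\"ur06]{Kur06} A.~K\"uronya, \emph{Asymptotic cohomological functions on
projective varieties}, Amer. J. Math. \textbf{128} (2006), 1475--1519.

\bibitem[Lan01]{Lan01} A.~Langer, \emph{The Bogomolov--Miyaoka--Yau inequality for
log canonical surfaces}, J. London Math. Soc. \textbf{64} (2001), 327--343.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[Miy84]{Miy84} Y.~Miyaoka, \emph{The maximal number of quotient
singularities on surfaces with given numerical invariants}, Math. Ann.
\textbf{268} (1984), 159--171.

\bibitem[Nog86]{Nog86} J.~Noguchi, \emph{Logarithmic jet spaces and extensions of
de Franchis' theorem}, Contributions to several complex variables, Vieweg, 1986,
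227--249.

\bibitem[SY97]{SY97} Y.-T.~Siu and S.-K.~Yeung, \emph{Defects for ample divisors
of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low
degrees}, Amer. J. Math. \textbf{119} (1997), 1139--1172.

\bibitem[Wah94]{Wah94} J.~Wahl, \emph{Miyaoka--Yau inequality for normal surfaces
and local analogues}, Contemp. Math. \textbf{162} (1994), 381--402.

\end{thebibliography}

\end{document}
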